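# One smoothing lemma, used twice: short proofs for tempered fractional Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boniece, Didier and Sabzikar proved that tempered fractional Lévy processes have Hölder paths when the memory parameter $d$ is positive. For negative $d$ and symmetric noise, they proved that the paths are unbounded with positive probability. We derive both statements, for both kinds of process, from one elementary lemma: convolution with a gamma kernel turns a bounded function into a Hölder function. For $d>0$, the process is essentially a smoothed Ornstein–Uhlenbeck process, so it is Hölder. For $d<0$, smoothing recovers the Ornstein–Uhlenbeck process, which jumps, so the process cannot be bounded. This needs no symmetry and gives unboundedness with probability one. We also prove their theorems on stochastic integration by a single orthogonality argument.

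## 1. Results and previous work

### 1.1 Setting

Let $L$ be a centered, square integrable, two-sided Lévy process with càdlàg paths and Lévy measure $\nu\neq0$. The paper [1] also excludes a Brownian component, which we do not need to do. We rescale so that $\mathbb E L(1)^2=1$. Then
$$W(f)=\int_{\mathbb R} f\,dL$$
is a linear isometry from the real space $L^2(\mathbb R)$ into $L^2(\Omega)$. It satisfies $W(\chi_t)=L(t)$, where $\chi_t=\mathbf 1_{(-\infty,t)}-\mathbf 1_{(-\infty,0)}$.

Fix $\lambda>0$. For $a>0$, define the gamma kernel
$$k_a(u)=\frac{u^{a-1}e^{-\lambda u}}{\Gamma(a)}\quad(u>0),\qquad k_a(u)=0\quad(u\le0).$$
With $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$, the usual identities for gamma densities are
$$k_a*k_b=k_{a+b},\qquad \hat k_a(\xi)=(\lambda+i\xi)^{-a}.\tag{1}$$

For $d>-\frac12$, the function $\phi=k_{1+d}$ lies in $L^1\cap L^2$. The tempered fractional Lévy processes of the first and second kinds [1, Definitions 2.2 and 2.8] are
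$$S^{I}(t)=W\big(\phi(t-\cdot)-\phi(-\cdot)\big),\qquad S^{II}(t)=W(g_t),$$
where
$$g_t(x)=\phi(t-x)-\phi(-x)+\lambda\int_0^t\phi(s-x)\,ds.\tag{2}$$
By Minkowski's inequality, $g_t\in L^1\cap L^2$.

### 1.2 The theorems

The main sample path results of [1] are its Theorems 2.6 and 2.12 (arXiv numbering). The following theorem contains both.

**Theorem 1.** *Let $S$ be $S^I$ or $S^{II}$.*

*(a) If $0<d\le1$, then $S$ has a modification such that, for every $T>0$ and some finite random variable $C_T$,*
$$|S(t)-S(s)|\le C_T|t-s|^d\qquad(s,t\in[-T,T]).$$

*(b) If $-\frac12<d<0$, then every modification of $S$ is almost surely unbounded in every neighbourhood of every jump time of $L$. In particular, its paths are almost surely discontinuous and not locally bounded.*

The Hölder constant in (a) is random, as it is in the proof in [1]. The statement in [1] says only "$C>0$". Section 4 shows that a deterministic constant is possible exactly when $\nu$ has bounded support.

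For the integration theory, let $\mathcal E=\operatorname{span}\{\chi_t:t\in\mathbb R\}$ be the space of step functions. Let $\mathcal H$ be the closed linear span of $\{S^{II}(t):t\in\mathbb R\}$ in $L^2(\Omega)$. Define
$$\mathcal A=\{f\in L^2:(\lambda-i\xi)^{-d}\hat f\in L^2\},\qquad \widehat{Gf}=(\lambda-i\xi)^{-d}\hat f,\qquad \langle f,g\rangle_{\mathcal A}=\langle Gf,Gg\rangle_{L^2}.$$
The multiplier and its reciprocal preserve real functions, because replacing $\xi$ by $-\xi$ conjugates them. These are the objects of [1]:

- For $d>0$, (1) shows that $G$ is convolution with $k_d(-\cdot)$, the tempered fractional integral $\mathbb I_-^{d,\lambda}$. Here $\mathcal A$ is the space $\mathcal A_1$ of [1], which equals $L^2$ as a set.
- For $d<0$, $G$ is the tempered fractional derivative $\mathbb D_-^{-d,\lambda}$ of [1, Definition 3.4]. Here $\mathcal A$ is the space $\mathcal A_2$, the Sobolev space of order $-d$.

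The next theorem contains Theorems 3.5, 3.8, 3.9 and 3.11 of [1].

**Theorem 2.** *Let $d>-\frac12$. Then $\mathcal A$ is an inner product space containing $\mathcal E$ as a dense subspace, and $\mathcal H=W(L^2(\mathbb R))$. The integral $\mathcal I(f)=W(Gf)$ is a linear isometry from $\mathcal A$ into $\mathcal H$, with $\mathcal I(\chi_t)=S^{II}(t)$.*

*If $d<0$, then $\mathcal A$ is complete and $\mathcal I$ is onto. If $d>0$, then $\mathcal A$ is not complete and $\mathcal I$ is not onto.*

### 1.3 The best previous results and proofs

**Hölder continuity.** For $0<d\le\frac12$, [1] obtains the exponent $d$ for $S^I$. The proof uses pathwise integration by parts, an almost sure growth bound for $L$, and a four-term estimate applied to two exponents. For $S^{II}$, a separate moment computation and Kolmogorov's criterion give all exponents $\gamma<d$.

For untempered processes, Marquardt [2] obtained all $\gamma<d$. Mytnik and Neuman [3], building on Takashima [4], reached $d$. They also identified the exact modulus of continuity with the largest jump, for a general class of semimartingale-driven Volterra processes on $[0,1]$. Their proof uses integration by parts, a covering argument and a six-term decomposition. Recent moment criteria for continuity of Lévy-driven moving averages appear in [5].

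**Unboundedness.** In [1], unboundedness is obtained for symmetric $L$ and with positive probability. The proof invokes Theorem 4 of Rosiński [6], a general theorem that transfers path properties of an infinitely divisible process to its kernel. The work is contained in that theorem. Tikanmäki and Mishura [7] use the same route for untempered processes. Nowhere boundedness of linear fractional stable motion goes back to Maejima [8].

**Integration.** The proofs in [1] treat the two signs of $d$ separately. They import a non-completeness example and an extension principle from Pipiras and Taqqu [9], and an inversion lemma and a step function approximation lemma from Meerschaert and Sabzikar [10]. General spectral treatments of such integrand spaces are due to Jolis [11] and to Basse-O'Connor, Graversen and Pedersen [12]. The latter gives necessary and sufficient conditions for completeness.

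### 1.4 What is new

The contribution is the proof. Its main point is that **unboundedness for $d<0$ follows from the same lemma that gives Hölder continuity for $d>0$**. I have not found this deduction in the literature. It replaces Rosiński's theorem without using a series representation, symmetrization, or a splitting into large and small jumps. Starting from the stationary Ornstein–Uhlenbeck process also removes the integration by parts and the growth bound for $L$.

The argument strengthens the statements in [1]. Part (a) reaches the exponent $d$ for $S^{II}$ and covers $d\le1$. Part (b) drops symmetry, holds with probability one, and locates the singularities. In view of [3], I claim no novelty of substance for the endpoint exponent or for the modulus formula in Section 4. Theorem 2 gets one proof for both signs of $d$, with no approximating sequences.

The ingredients are classical:

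- The smoothing lemma is a local, tempered form of the Hardy–Littlewood estimate for fractional integrals [13].
- Factoring a stochastic convolution through (1) is the idea of the factorization method [14]. Related representations appear in [2] and, for gamma kernels, in [15].
- The orthogonality step in Section 3 adapts the standard proof of Wiener's $L^2$ theorem on translates.

No result from [1]–[15] is used in the proofs. Besides basic measure theory, Fourier analysis and the Lévy process facts in Section 1.1, we use three textbook facts. A process that is continuous in probability has a jointly measurable modification. The process $L$ almost surely does not jump at a given time. It jumps in a bounded open interval $J$ with probability $1-e^{-|J|\nu(\mathbb R)}$.

## 2. Proof of Theorem 1

### 2.1 The smoothing lemma

Call a measurable function $f$ *admissible* if $\int_{-\infty}^Te^{\lambda x}|f(x)|\,dx<\infty$ for every $T$.

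**Lemma.** *Let $0<a\le1$. If $f$ is admissible and essentially bounded on an open interval $J$, then $k_a*f$ is finite and $a$-Hölder on every compact interval $K\subset J$.*

*Proof.* Write $k=k_a$. Since $k$ decreases on $(0,\infty)$, for $h>0$ we have
$$\int_{\mathbb R}|k(u+h)-k(u)|\,du=\int_0^hk+\int_0^\infty\big(k(u)-k(u+h)\big)\,du=2\int_0^hk\le\frac{2h^a}{\Gamma(1+a)}.\tag{3}$$
As $f\mathbf 1_J\in L^\infty$, it follows that $k*(f\mathbf 1_J)$ is $a$-Hölder.

For $t\in K$ and $x\notin J$, the distance $|t-x|$ is bounded away from zero. Hence, for some constant $c$,
$$k(t-x)+|k'(t-x)|\le c\,e^{\lambda x}\,\mathbf 1_{\{x\le\max K\}}.$$
By admissibility, $k*(f\mathbf 1_{J^c})$ is finite and Lipschitz on $K$. ∎

### 2.2 Two identities

For $d>-\frac12$, put
$$Y_d(t)=W\big(k_{1+d}(t-\cdot)\big).$$
This process is continuous in $L^2(\Omega)$ and has constant $L^2(\Omega)$ norm. Take any jointly measurable modification. Its paths are almost surely admissible, and hence locally integrable, because $\mathbb E\int_{-\infty}^Te^{\lambda x}|Y_d(x)|\,dx<\infty$.

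For every $q\in L^1(\mathbb R)$,
$$\int q(s)Y_d(s)\,ds=W\Big(\int q(s)\,k_{1+d}(s-\cdot)\,ds\Big)\quad\text{a.s.}$$
Indeed, both sides lie in $L^2(\Omega)$ by Minkowski's inequality. By the ordinary Fubini theorem, both have inner product $\int q(s)\langle W^*X,k_{1+d}(s-\cdot)\rangle\,ds$ with any $X\in L^2(\Omega)$, where $W^*$ is the adjoint of $W$.

Take $q=k_a(t-\cdot)$ with $a>0$, and then $q=\chi_t$. For each $t$, almost surely,
$$(k_a*Y_d)(t)=Y_{d+a}(t),\tag{4}$$
$$S(t)=Y_d(t)-Y_d(0)+\theta\int_0^tY_d(s)\,ds,\tag{5}$$
where $\theta=0$ for $S^I$ and $\theta=\lambda$ for $S^{II}$.

When $d=0$, direct integration in (2) gives $g_t=\chi_t$, so $S^{II}=L$. Thus (5) says that
$$U(t):=L(t)+Y_0(0)-\lambda\int_0^tY_0(s)\,ds$$
is a modification of $Y_0$. This is the Ornstein–Uhlenbeck process. It is càdlàg and has the same jumps as $L$.

### 2.3 Part (a)

By (4), $k_d*U$ is a modification of $Y_d$. Almost surely $U$ is admissible and, being càdlàg, locally bounded. By the Lemma, $k_d*U$ is locally $d$-Hölder.

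Insert this modification in (5). The integral term is continuously differentiable, so the right side is a locally $d$-Hölder modification of $S$. ∎

### 2.4 Part (b)

Let $S$ be the jointly measurable modification given by the right side of (5). Let $J$ be a bounded open interval. By (4) with $a=-d$, almost surely $Y_d$ is admissible and
$$(k_{-d}*Y_d)(t)=U(t)\qquad\text{for all rational }t.$$

Fix such an outcome and suppose that $S$ is essentially bounded on $J$. Then so is $Y_d$, because $S-Y_d$ is continuous on $\mathbb R$. By the Lemma, $k_{-d}*Y_d$ is continuous on $J$. The right-continuous function $U$ agrees with it at the rationals, hence everywhere on $J$. So $L$ has no jump in $J$. We have shown:
$$\text{almost surely, if $L$ jumps in $J$, then $S$ is not essentially bounded on $J$.}\tag{6}$$

Now let $\tilde S$ be any modification, and put $B=\sup_{r\in J\cap\mathbb Q}|\tilde S(r)|$. For fixed $t\in J$, continuity in $L^2(\Omega)$ makes $S(t)$ the almost sure limit of $\tilde S(r_n)$ along some rationals $r_n\to t$. Hence $|S(t)|\le B$ almost surely. By Fubini's theorem, almost surely $|S|\le B$ almost everywhere on $J$. So (6) gives $B=\infty$ almost surely on the event that $L$ jumps in $J$.

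Apply this to the countably many $J$ with rational endpoints. This proves the first assertion of (b). The second follows because $\nu\ne0$, so $L$ almost surely has a jump. ∎

In particular, $\mathbb P(B=\infty)\ge1-e^{-|J|\nu(\mathbb R)}$. This bound depends only on the finite-dimensional distributions of $S$. If $\nu(\mathbb R)=\infty$, the paths are almost surely unbounded on every interval.

## 3. Proof of Theorem 2

**The kernels.** The multiplier of $G$ never vanishes, so $G$ is injective. Hence $\langle\cdot,\cdot\rangle_{\mathcal A}$ is an inner product, and $G:\mathcal A\to L^2$ and $\mathcal I=WG$ are isometries.

By (1), the Fourier transform of $\phi(t-\cdot)$ is $e^{-i\xi t}(\lambda-i\xi)^{-1-d}$. Since $e^{-i\xi t}-1=-i\xi\,\hat\chi_t(\xi)$, formula (2) gives
$$\hat g_t=(\lambda-i\xi)^{-1-d}\big(e^{-i\xi t}-1+\lambda\hat\chi_t\big)=(\lambda-i\xi)^{-d}\hat\chi_t.$$
Therefore $\chi_t\in\mathcal A$, $G\chi_t=g_t$ and $\mathcal I(\chi_t)=S^{II}(t)$.

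**$G\mathcal E$ is dense in $L^2$.** Suppose that $h\in L^2$ is orthogonal to every $g_t$. The function $y=\phi*h$ is bounded and continuous, being a convolution of two $L^2$ functions. By (2),
$$0=\langle g_t,h\rangle=y(t)-y(0)+\lambda\int_0^ty(s)\,ds\qquad(t\in\mathbb R).$$
Hence $y(t)=y(0)e^{-\lambda t}$, and boundedness on $\mathbb R$ forces $y=0$. Thus $\hat\phi\,\hat h=0$. Since $\hat\phi$ has no zeros, $h=0$.

**Consequences.** Since $G\mathcal E$ is dense in $L^2$, it is dense in $G\mathcal A$. So $\mathcal E$ is dense in $\mathcal A$. Also $\mathcal H=\overline{W(G\mathcal E)}=W(L^2)$, so $\mathcal I$ maps into $\mathcal H$. Moreover,
$$\mathcal A\text{ is complete}\iff G\mathcal A\text{ is closed}\iff G\mathcal A=L^2\iff\mathcal I\text{ is onto }\mathcal H.$$

Finally, a function $h\in L^2$ belongs to $G\mathcal A$ exactly when $(\lambda-i\xi)^d\hat h\in L^2$. If $d<0$, this always holds, because $|\lambda-i\xi|^d\le\lambda^d$. If $d>0$, it fails for the real function $h\in L^2$ with $\hat h(\xi)=(1+|\xi|)^{-1/2-d}$. ∎

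## 4. Complement: when can the Hölder constant be deterministic?

Theorems 1 and 2 are now proved. This section only settles how to read the constant in [1], where Hölder continuity is written as
$$\sup_{\substack{s,t\in[-T,T]\\0<|t-s|<\kappa_T}}\frac{|S(t)-S(s)|}{|t-s|^\gamma}\le C\quad\text{a.s.},\tag{7}$$
with a random $\kappa_T>0$. There $\gamma=d$ for $S^I$ and $\gamma<d$ for $S^{II}$.

For $\gamma<d$, Theorem 1(a) gives (7) with any deterministic $C>0$: take $\kappa_T=(C/(1+C_T))^{1/(d-\gamma)}$. For $\gamma=d$, it gives (7) with $C=C_T$, which is what the proof in [1] establishes.

Whether $C$ can be deterministic when $\gamma=d$ is decided by the following analogue of the Mytnik–Neuman formula. The splitting of the increment in its proof is the one used in [3]. Write $\Delta L(t)=L(t)-L(t-)$.

**Proposition 3.** *Let $0<d<1$ and $T>0$. Let $S$ be the continuous modification of $S^I$ or $S^{II}$. Almost surely,*
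$$\lim_{\delta\downarrow0}\ \sup_{\substack{s,t\in[-T,T]\\0<|t-s|<\delta}}\frac{|S(t)-S(s)|}{|t-s|^d}=\frac{\sup_{|t|\le T}|\Delta L(t)|}{\Gamma(1+d)}.\tag{8}$$
*Consequently, (7) holds for some modification with $\gamma=d$ and a deterministic $C$ if and only if $\nu$ has bounded support.*

*Proof.* Put $k=k_d$ and $f=U\mathbf 1_{(-T-1,T+1)}$. By (5) and the proof of the Lemma, $S-k*f$ is Lipschitz on $[-T,T]$. Since $d<1$, we may replace $S$ by $k*f$ in (8).

Let $c_h=\int_0^hk$, so that $c_h\sim h^d/\Gamma(1+d)$ as $h\downarrow0$. Then
$$D(t,h):=\frac{(k*f)(t+h)-(k*f)(t)}{c_h}=\int_0^h f(t+u)\frac{k(h-u)}{c_h}\,du-\int_0^\infty f(t-u)\frac{k(u)-k(u+h)}{c_h}\,du.$$
As in (3), both weights are probability densities on $(0,\infty)$. Both concentrate at $0$ as $h\downarrow0$. The first is supported in $(0,h)$, and the second gives $(\varepsilon,\infty)$ mass at most $hk(\varepsilon)/c_h\to0$.

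Since $f$ is bounded, $D(t,h)\to f(t)-f(t-)=\Delta L(t)$ for each $t\in[-T,T)$. Almost surely $\Delta L(T)=0$, so "$\ge$" holds in (8).

Conversely, let $h_n\downarrow0$ and $t_n\to\tau\in[-T,T]$. By concentration, $\limsup_n|D(t_n,h_n)|$ is at most the oscillation of $f$ on any neighbourhood of $\tau$. Shrinking the neighbourhood gives the bound $|\Delta L(\tau)|$. Compactness of $[-T,T]$ now gives "$\le$".

If $\nu$ is supported in $[-R,R]$, then (8) gives (7) for every $C>R/\Gamma(1+d)$. If $\nu$ has unbounded support, the right side of (8) exceeds any given $C$ with positive probability. No other modification can then satisfy (7), since it would be continuous on $[-T,T]$ and hence indistinguishable from $S$ there. ∎
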